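# Nonexistence of non-flat Ricci-flat Kähler surfaces with vanishing third Tian–Yau–Zelditch coefficient, and counterexamples in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** — Loi, Salis and Zuddas conjectured that a Ricci-flat Kähler metric in complex dimension $n$ is flat if the coefficient $a_{n+1}$ of its Tian–Yau–Zelditch expansion vanishes. We show that the conjecture is true for $n\le2$ and false for every $n\ge3$. For surfaces, the integrability conditions of $a_3=0$ lead to a polynomial system with no admissible solutions. The same argument shows that on an Einstein four-manifold with nonnegative scalar curvature, $W^+$ is parallel whenever $|W^+|^2$ is harmonic. No completeness is assumed. The counterexamples are quadric cones.

**Résumé.** — Loi, Salis et Zuddas ont conjecturé qu'une métrique kählérienne Ricci-plate de dimension complexe $n$ est plate si le coefficient $a_{n+1}$ de son développement de Tian–Yau–Zelditch s'annule. Nous montrons que cette conjecture est vraie pour $n\le2$ et fausse pour tout $n\ge3$.

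## 1. Introduction

This paper concerns a Kählerian counterpart of Hadamard's problem on Huygens' principle. Let $L$ be a positive Hermitian line bundle over a compact complex manifold of dimension $n$, with local weight $e^{-\varphi}$ and Kähler form $\omega=\frac{i}{2\pi}\partial\bar\partial\varphi$. If $u_1,u_2,\dots$ is an orthonormal basis of $H^0(L^m)$ for the volume form $\omega^n/n!$, then
$$\varrho_m:=\sum_j|u_j|^2\sim m^n+a_1m^{n-1}+a_2m^{n-2}+\cdots\qquad(m\to\infty).\tag{1}$$
The coefficients $a_j$ are universal local curvature invariants. They are therefore defined on every Kähler manifold, compact or not, and they vanish for a flat metric.

Lu and Tian [13] showed that if the Szegő kernel of the associated circle bundle has no logarithmic term, then $a_j=0$ for all $j>n$. Thus $a_{n+1}=0$ plays the part of the first necessary condition for a wave equation to have no tail. Loi, Salis and Zuddas [11, Conjecture 2] proposed the following.

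**Conjecture.** *A Ricci-flat Kähler metric on a complex manifold of dimension $n$ with $a_{n+1}=0$ is flat.*

For $n=1$ this is trivial. For $n=2$ they proved [11]: *a Ricci-flat Kähler surface with $a_3=0$ is flat if its metric is radial, or complete and asymptotically locally Euclidean.* To our knowledge the general case has remained open. Our main result decides it in every dimension.

**Theorem 1.**

(a) *Every Ricci-flat Kähler surface with $a_3=0$ is flat.*

(b) *Let $n\ge3$. On the cone $C=\{z\in\mathbb C^{n+1}\setminus\{0\}:\sum z_i^2=0\}$, the Kähler metric with potential $|z|^{2(n-1)/n}$ is Ricci-flat and not flat, and it has $a_j=0$ for all $j\ge n$.*

Part (a) follows from a local theorem in Riemannian geometry. We write $s$ for the scalar curvature and $W^+$ for the self-dual Weyl tensor.

**Theorem 2.** *Let $(M,g)$ be an oriented Riemannian Einstein four-manifold with $s\ge0$. If $|W^+|^2$ is harmonic, and in particular if it is constant, then $\nabla W^+=0$. If moreover $s=0$, then $W^+=0$.*

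**Corollary.**

(i) *A Kähler–Einstein surface with $s\ge0$ has $a_3=0$ if and only if it is locally isometric to $\mathbb C^2$, $\mathbb{CP}^2$ or $\mathbb{CP}^1\times\mathbb{CP}^1$ with a standard Einstein metric.*

(ii) *A half conformally flat Einstein four-manifold with $s\ge0$ and curvature tensor of constant norm is locally symmetric.*

Our argument resembles the one by which McLenaghan and Sasse [14] excluded Huygens' principle for Maxwell's equations in Petrov type III. Necessary conditions of higher order are brought into play and written in a frame adapted to the Weyl spinor. Integrability then gives a polynomial system, from which the scale is removed and which is shown to have no admissible solutions. They do the last step with Gröbner bases. Since our metric is positive definite, we can do it by completing squares.

## 2. Previous results

We need the following facts about (1). Part (i) is due to Catlin [5] and Zelditch [21]. Parts (ii) and (iii) are due to Lu [12]; (iii) is his formula for $a_3$ specialized to Einstein metrics.

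**Theorem 3.**

(i) *The expansion (1) holds uniformly on a compact manifold.*

(ii) *Each $a_j$ is a universal polynomial in the curvature and its covariant derivatives, and it is multiplied by $c^{-j}$ when the metric is multiplied by a constant $c>0$.*

(iii) *If $\operatorname{Ric}=\lambda g$, then*
$$a_3=\tfrac1{48}\Delta_c|R|^2+c_1\lambda|R|^2+c_2\lambda^3,\tag{2}$$
*where $\Delta_c$ is the complex Laplacian and $c_1,c_2$ depend only on $n$.*

On an oriented four-manifold we write $W=W^+$ and regard it as a trace-free symmetric endomorphism of $\Lambda^+$. It is normalized so that a Kähler metric has eigenvalues $s/6,-s/12,-s/12$. We put $|W|^2=\operatorname{tr}W^2$ and $\Delta=\nabla^a\nabla_a$.

**Theorem 4** (Derdziński [6]). *On an Einstein four-manifold $W$ is divergence-free, and*
$$\Delta W=\tfrac12sW-6W^2+2|W|^2\,\mathrm{Id}.\tag{3}$$

Several results close to Theorem 2 are known.

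- Derdziński [7] proved that $W$ is parallel if all its eigenvalues are constant.
- For compact manifolds with $s>0$, Theorem 2 can be deduced from the work of Wu [20] and LeBrun [10] on the condition $\det W>0$. Their arguments are global.
- Sekigawa and Vanhecke [18] proved local symmetry for half conformally flat Einstein (2-stein) four-manifolds with volume-preserving geodesic symmetries. When $s\geq0$, part (ii) of the Corollary needs only the constancy of the curvature norm.

The Bochner formula (13) below is due to Catino and Mastrolia [4]. Inequality (15) is a refined Kato inequality of the kind studied in [2]. We prove both, because their constants matter. The idea of applying a second Bochner formula to a constant norm problem goes back to Peng and Terng [15], in their work on minimal hypersurfaces.

The cone metric in Theorem 1(b) is classical [3, 19]. Terminating expansions on $C$ were found by Gramchev and Loi [9] for the potential $|z|$. Bommier-Hato, Engliš and Youssfi [1] treated powers of $|z|$ by means of Mittag-Leffler functions. The summation in Section 5 is of the same kind. What we add is the observation that the Ricci-flat exponent contradicts the Conjecture.

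## 3. Necessary conditions

We first translate the condition $a_3=0$.

**Lemma 1.** *A Kähler–Einstein surface has $a_3=0$ if and only if $|W^-|^2$ is harmonic.*

*Proof.* On $\mathbb{CP}^2$ and on $\mathbb{CP}^1\times\mathbb{CP}^1$ the function $\varrho_m$ is constant in space and quadratic in $m$, so $a_3=0$. These two spaces have different values of $|R|^2/\lambda^2$. Hence $c_1=c_2=0$ in (2) when $n=2$. On a Kähler–Einstein surface $W^+$ is parallel, so $|R|^2$ differs from a positive multiple of $|W^-|^2$ by a constant. ∎

For the rest of this section $(M,g)$ is an oriented Einstein four-manifold. Put
$$S=\operatorname{tr}W^2,\qquad \tau=\operatorname{tr}W^3,\qquad q=|\nabla W|^2,\qquad A=\sum_a\operatorname{tr}\big(W(\nabla_aW)^2\big).$$
We shall use the elementary relations $\operatorname{tr}W^4=\frac12S^2$ and $6\tau^2\le S^3$.

### Frame components

At a given point choose an eigenbasis $J_1,J_2,J_3$ of $W$, consisting of orthogonal complex structures with $J_1J_2=J_3$. Let $w_1,w_2,w_3$ be the eigenvalues. Let $X_{ij}=X_{ji}$ be the matrix entries of $\nabla W$, regarded as vectors. Define
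$$N_1=J_1X_{23},\qquad N_2=J_2X_{31},\qquad N_3=J_3X_{12}.$$
The vanishing of the divergence reads $\sum_jJ_jX_{ij}=0$. Multiplying by $J_i$ gives
$$X_{11}=N_3-N_2,\qquad X_{22}=N_1-N_3,\qquad X_{33}=N_2-N_1.\tag{4}$$
In the following sums $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. From (4) and $\sum w_i=0$ we obtain
$$q=\sum\big(|X_{ii}|^2+2|N_i|^2\big)=\sum\big(4|N_i|^2-2N_j\cdot N_k\big),\tag{5}$$
$$A=\sum w_i\big(|X_{ii}|^2-|N_i|^2\big)=-2\sum w_i\big(|N_i|^2+N_j\cdot N_k\big).\tag{6}$$

### Bochner formulas

Equation (3) gives directly
$$\tfrac12\Delta S=q+\tfrac12sS-6\tau,\tag{7}$$
$$\Delta\tau=6A+\tfrac32s\tau-3S^2,\tag{8}$$
$$|\Delta W|^2=\tfrac14s^2S-6s\tau+6S^2,\tag{9}$$
$$\langle\Delta W,\nabla W\rangle=\tfrac14s\,dS-2\,d\tau,\tag{10}$$
$$\langle\nabla\Delta W,\nabla W\rangle=\tfrac12sq-12A.\tag{11}$$

The curvature tensor is divergence-free. The Ricci identity therefore yields
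$$\Delta\nabla_aW=\nabla_a\Delta W+\tfrac14s\nabla_aW+2\sum_b[R_{ba},\nabla_bW].\tag{12}$$
Here the curvature acts on $\Lambda^+$ by
$$R_{ba}=-\sum_i\big(w_i+\tfrac1{12}s\big)\,g(J_ie_b,e_a)\,K_i,$$
where $K_iJ_i=0$, $K_iJ_j=J_k$ and $K_iJ_k=-J_j$.

For $i=1$ we find
$$\begin{aligned}\sum_{l,p}J_1[K_1,X]_{lp}\cdot X_{lp}&=4J_1X_{12}\cdot X_{13}-4N_1\cdot(X_{22}-X_{33})\\&=-4\big(2|N_1|^2+N_2\cdot N_3-N_1\cdot N_2-N_1\cdot N_3\big),\end{aligned}$$
and cyclically for $i=2,3$. Comparison with (5) and (6) gives
$$\sum_{a,b}\big\langle[R_{ba},\nabla_bW],\nabla_aW\big\rangle=\tfrac16sq-4A.$$
Together with (11) and (12), this proves
$$\tfrac12\Delta q=|\nabla^2W|^2+\tfrac{13}{12}sq-20A.\tag{13}$$

### Spinor decomposition of the second derivative

Let $V_{p,r}$ be the irreducible representation formed by spinors symmetric in $p$ unprimed and $r$ primed indices [16]. Its dimension is $(p+1)(r+1)$. The tangent space is $V_{1,1}$, and $W$ corresponds to the Weyl spinor $\Psi_{ABCD}\in V_{4,0}$. By the Bianchi identity, $\nabla W\in V_{5,1}$. Consequently
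$$\nabla^2W\in V_{1,1}\otimes V_{5,1}=V_{6,2}\oplus V_{6,0}\oplus V_{4,2}\oplus V_{4,0}.$$
Let $Y$ be the component in $V_{6,2}$. Let $Y_e\in V_{5,1}$ be its contraction with a vector $e$ in the first slot, and define a one-form $U$ by $U(e)=\langle Y_e,\nabla W\rangle$.

**Lemma 2.** *On an Einstein four-manifold,*
$$|\nabla^2W|^2=|Y|^2+\tfrac5{12}|\Delta W|^2,\qquad \tfrac12dq=U+\tfrac5{12}\langle\Delta W,\nabla W\rangle,\tag{14}$$
*and*
$$|U|^2\le\tfrac7{12}\,q\,|Y|^2.\tag{15}$$

*Proof.* Up to constant factors, the components in $V_{6,0}$ and $V_{4,2}$ are the commutators $\Box_{(AB}\Psi_{CDEF)}$ and $\Box_{A'B'}\Psi_{CDEF}$. The first is a multiple of $\Psi_{(ABC}{}^G\Psi_{DEF)G}$, which vanishes identically. The second is linear in the trace-free Ricci tensor, so it vanishes too.

Let $c:V_{1,1}\otimes V_{5,1}\to V_{4,0}$ be the contraction of the two derivative indices, so that $c(\nabla^2W)=\Delta W$. Let $\pi:V_{1,1}\otimes V_{4,0}\to V_{5,1}$ be the orthogonal projection. Then
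$$c^*Z=\sum_be_b\otimes\pi(e_b\otimes Z).$$
The operator $cc^*$ is scalar by Schur's lemma, and its trace is $\operatorname{tr}\pi=12$. Hence $cc^*=\frac{12}5$ and
$$\nabla^2W=Y+\tfrac5{12}\,c^*\Delta W.$$
This gives (14).

To prove (15), take a unit vector $e$ and identify primed with unprimed spinors by means of $e$. Then $e$ is the unit singlet in $V_{1,1}$. The projection onto the singlet is $\frac14-\mathbf j\cdot\mathbf j'$, where $\mathbf j$ and $\mathbf j'$ are the spin operators of one unprimed and one primed index.

Since $Y$ is symmetric in its six unprimed and in its two primed indices,
$$|Y_e|^2=\big\langle\big(\tfrac14-\tfrac1{12}\mathbf J\cdot\mathbf J'\big)Y,Y\big\rangle,$$
where $\mathbf J$ and $\mathbf J'$ are the total spin operators, of spins $3$ and $1$. The eigenvalues of $\mathbf J\cdot\mathbf J'$ are $\frac12(l(l+1)-14)$ for $l=2,3,4$, and the least of them is $-4$. Thus $|Y_e|^2\le\frac7{12}|Y|^2$, and the Cauchy–Schwarz inequality gives (15). ∎

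### The three conditions

Suppose now that $\Delta S=0$. By (7),
$$\text{(I)}\qquad q=6\tau-\tfrac12sS.$$
We take the gradient of (I) and use (10) and (14). The result is
$$\text{(II)}\qquad U=\tfrac{23}6\,d\tau-\tfrac{17}{48}\,s\,dS.$$
The Laplacian of (I) is $\frac12\Delta q=3\Delta\tau$. By (8), (9), (13) and (14), this becomes
$$|Y|^2=38A+7s\tau-\tfrac{13}{12}sq-\tfrac5{48}s^2S-\tfrac{23}2S^2.$$
Eliminating $\tau$ with (I), we arrive at
$$\text{(III)}\qquad |Y|^2=38A+\tfrac1{12}sq-\tfrac{23}2S\big(S-\tfrac1{24}s^2\big).$$

Conditions (I)–(III) are polynomial equations for $W$, $\nabla W$ and $Y$ at a single point. We call a real solution *admissible* if $s\ge0$ and $q>0$.

## 4. Proof of Theorem 2 and of Theorem 1(a)

We show that there is no admissible solution. Suppose that there is one. By (I) we have $\tau>0$, and hence $S>0$.

Put $d_i=w_j-w_k$ for $(i,j,k)$ cyclic. The triples $(1,1,1)$, $(w_i)$ and $(d_i)$ are mutually orthogonal, with squared lengths $3$, $S$ and $3S$. So there are unique vectors $N,\eta,\xi$ such that
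$$N_i=N-w_i\eta+\tfrac13d_i\xi.$$
Since $d_k-d_j=3w_i$, equation (4) becomes
$$X_{ii}=d_i\eta+w_i\xi.$$

Let $E=\sum w_i^2d_i$, and note that $\sum w_id_i^2=-3\tau$. Then
$$dS=2S\xi,\qquad d\tau=3(E\eta+\tau\xi).\tag{16}$$
Equation (5) gives
$$q=6|N|^2+5S|\eta|^2+\tfrac53S|\xi|^2.\tag{17}$$
Equation (6) gives
$$\begin{aligned}A&=2S\,N\cdot\eta-4\tau|\eta|^2+\tfrac83E\,\eta\cdot\xi+\tfrac43\tau|\xi|^2\\&=2S\,N\cdot\eta-4\tau|\eta|^2+\tfrac89\,\xi\cdot d\tau-\tfrac43\tau|\xi|^2.\end{aligned}\tag{18}$$

By (16), condition (II) can be solved for $d\tau$:
$$d\tau=\tfrac6{23}U+\tfrac{17}{92}sS\,\xi.$$
Substitution in (18) yields
$$38A=\Big(76S\,N\cdot\eta-152\tau|\eta|^2\Big)+\tfrac{608}{69}\,\xi\cdot U+\Big(\tfrac{1292}{207}sS-\tfrac{152}3\tau\Big)|\xi|^2.\tag{19}$$

We eliminate $\eta$ and $U$ by completing squares. Since $\tau>0$,
$$76S\,N\cdot\eta-152\tau|\eta|^2\le\frac{19S^2}{2\tau}|N|^2.$$
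By (15),
$$\tfrac{608}{69}\,\xi\cdot U-|Y|^2\le\tfrac{608}{69}\,\xi\cdot U-\frac{12}{7q}|U|^2\le\frac7{48}\Big(\frac{608}{69}\Big)^2q\,|\xi|^2.$$
After inserting $\tau=\frac16q+\frac1{12}sS$, the total coefficient of $|\xi|^2$ is
$$\Big(\frac7{48}\Big(\frac{608}{69}\Big)^2-\frac{76}9\Big)q+\frac{418}{207}\,sS.$$
The two numerical factors are $2.878\ldots$ and $2.019\ldots$, and both are less than $3$. As $s\ge0$, condition (III) now implies
$$\tfrac{23}2S\big(S-\tfrac1{24}s^2\big)-\tfrac1{12}sq\ \le\ \frac{19S^2}{2\tau}|N|^2+3(q+sS)|\xi|^2.\tag{20}$$

It remains to remove the scale. Multiply the metric by a constant so that $S=6$ at the point considered, and write $s=12\sigma$. Then $\tau\le6$, and (I) gives
$$0<q=6\tau-36\sigma\le36(1-\sigma).$$
In particular $0\le\sigma<1$. The left side of (20) satisfies
$$414(1-\sigma^2)-\sigma q\ \ge\ (1-\sigma)(414+378\sigma).\tag{21}$$

By (17) we have $6|N|^2+10|\xi|^2\le q$. The right side of (20) is therefore at most the larger of the two numbers
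$$\frac{57q}{\tau}=342\Big(1-\frac{6\sigma}\tau\Big)\le342(1-\sigma)$$
and
$$\tfrac3{10}\,q\,(q+72\sigma)\le\tfrac{1944}5(1-\sigma)(1+\sigma).$$
For $0\le\sigma<1$, however,
$$414+378\sigma>\tfrac{1944}5(1+\sigma)>342.$$
This contradicts (20) and (21).

Hence $q=0$ everywhere, that is, $\nabla W=0$. If $s=0$, then (9) gives $S=0$. Theorem 2 is proved. ∎

Consider next a Kähler–Einstein surface with $s\ge0$ and $a_3=0$. By Lemma 1, Theorem 2 applies with the orientation reversed, so $W^-$ is parallel. Since $W^+$ is parallel as well, the surface is locally symmetric. If $s=0$, both halves of the Weyl tensor vanish and the surface is flat. This proves Theorem 1(a).

If $s>0$, the only Hermitian symmetric models are $\mathbb{CP}^2$ and $\mathbb{CP}^1\times\mathbb{CP}^1$. Together with Lemma 1, this proves part (i) of the Corollary. Part (ii) is Theorem 2 applied with the orientation for which $W^-=0$. ∎

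## 5. Proof of Theorem 1(b)

Let $Q\subset\mathbb{CP}^n$ be the projective quadric. The cone $C$ is the complement of the zero section in $\mathcal O(-1)\to Q$. Put
$$t=\log|z|^2,\qquad\gamma=\frac{n-1}n,\qquad f_0(t)=e^{\gamma t}.$$
If $f'>0$ and $f''>0$, then $f(t)$ is a Kähler potential on $C$. Its volume form is
$$(f')^{n-1}f''\,dt\wedge\frac{d\theta}{2\pi}\wedge dV_Q,\tag{22}$$
where $\theta$ is the fibre angle and $Q$ carries the induced Fubini–Study metric.

That metric on $Q$ is Einstein, with Ricci form $n-1$ times the curvature form of $\mathcal O(1)$. For $f=f_0$ the density in (22) is $\gamma^{n+1}e^{(n-1)t}$. The two contributions to the Ricci form cancel, so $f_0$ defines a Ricci-flat metric.

Dilations of $C$ are homotheties, and $SO(n+1)$ acts transitively on $Q$. By Theorem 3(ii) it is therefore enough to compute the $a_j$ at one value $t_0$ of $t$. We choose $t_0$ so that $f_0'(t_0)=\frac32$.

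### A compact model

Choose a smooth function $f$ with $f''>0$ such that:

- $f=f_0$ on a closed interval $I$ centred at $t_0$;
- $f=t+e^t+\text{const}$ for $t\ll0$;
- $f=2t+e^{-t}+\text{const}$ for $t\gg0$.

Compactify $C$ to a $\mathbb{CP}^1$-bundle by adding a zero section $Q_0$ and a section at infinity $Q_\infty$. Then $e^{-f}$ is a smooth positive metric on $L=\mathcal O(2Q_\infty-Q_0)$. Near $t=t_0$ the resulting Kähler metric is the cone metric.

The space $H^0(L^m)$ is the orthogonal sum of the spaces of homogeneous polynomials on $C$ of degrees $k=m,\dots,2m$. The space of degree $k$ has dimension
$$h(k)=\binom{k+n}n-\binom{k+n-2}n,$$
which is a polynomial of degree $n-1$ in $k$. By (22) and $SO(n+1)$-invariance,
$$\varrho_m(t_0)=\frac1{\operatorname{vol}Q}\sum_{k=m}^{2m}\frac{h(k)}{\mathcal I_k(f)},\tag{23}$$
where
$$\mathcal I_k(f)=\int_{\mathbb R}e^{k(t-t_0)-m(f(t)-f(t_0))}(f')^{n-1}f''\,dt.$$

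We claim that (23) changes by $O(e^{-cm})$ if $f$ is replaced by $f_0$ and the sum is extended to all $k\ge0$. Here and below $c$ denotes positive constants independent of $k$ and $m$.

For either function, the exponent in $\mathcal I_k$ has the form $(k-\frac32m)(t-t_0)-mG(t)$, where $G$ is strictly convex with a double zero at $t_0$. Choose $\varepsilon\in(0,\frac12)$ so that $G\ge2\varepsilon|t-t_0|$ outside $I$ in both cases.

Suppose first that $|k-\frac32m|\le\varepsilon m$. The part of either integral outside $I$ is $O(e^{-cm})$. The parts inside $I$ coincide, and they are at least $c/m$, as one sees by restricting to $|t-t_0|\le1/m$. Hence the corresponding terms of the two sums agree up to an exponentially small error.

Suppose next that $|k-\frac32m|>\varepsilon m$. On each side of $t_0$ fix a small closed subinterval of $I$, not containing $t_0$, on which $G\le\frac\varepsilon2|t-t_0|$. On one of these two subintervals the exponent is at least $c|k-\frac32m|$. All such terms together therefore contribute $O(e^{-cm})$. This proves the claim.

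### Summation

Put $y=mf_0(t_0)$ and $\nu=k/\gamma$. A Gamma integral gives
$$\mathcal I_k(f_0)=\gamma^n\,\Gamma(\nu+n)\,m^{-n}y^{-\nu}e^y.$$
For $j=0,\dots,n-1$, the quotient $\Gamma(\nu+n)/\Gamma(\nu+j+1)$ is a polynomial in $\nu$ of degree $n-1-j$. So there are unique constants $p_j$ with
$$h(\gamma\nu)=\sum_{j=0}^{n-1}p_j\,\frac{\Gamma(\nu+n)}{\Gamma(\nu+j+1)}.\tag{24}$$
Since $1/\gamma<2$, the asymptotic formula for Mittag-Leffler functions [8, §18.1] gives
$$\sum_{k\ge0}\frac{y^{k/\gamma}}{\Gamma(k/\gamma+j+1)}=\gamma\,y^{-j}e^y+O(1)\qquad(y\to+\infty).$$
It follows that
$$\varrho_m(t_0)=\frac{m^n}{\gamma^{n-1}\operatorname{vol}Q}\sum_{j=0}^{n-1}p_j\,y^{-j}+O(e^{-cm}).\tag{25}$$
Comparison with (1) shows that $a_j=0$ for every $j\ge n$.

Suppose finally that the metric were flat. Then $p_1=\dots=p_{n-1}=0$. By (24), all zeros of $\nu\mapsto h(\gamma\nu)$ would be integers. But for $n\ge3$ the polynomial $h$ vanishes at $k=-1$, and $-1/\gamma=-n/(n-1)$ is not an integer. So the metric is not flat. ∎

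For example, when $n=3$ we have
$$h(\gamma\nu)=\tfrac49\big((\nu+1)(\nu+2)+\tfrac14\big).$$
The only nonzero coefficient $a_j$ with $j\geq1$ is then $a_2=\frac14|z|^{-8/3}$.

## 6. Conclusions

The conjecture of Loi, Salis and Zuddas holds precisely in complex dimensions $n\le2$. For surfaces the obstruction is local and of finite order: the equation $a_3=0$ and its first two derivatives already force flatness. For $n\ge3$, even the vanishing of every $a_j$ with $j\ge n$ does not suffice.

Two questions are not answered here. The cones of Theorem 1(b) are incomplete, so the conjecture may still hold for complete metrics in dimensions $n\ge3$. Also, the proof of Theorem 2 uses $s\ge0$, and we do not know whether that theorem holds for negative scalar curvature.
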